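# Multinomial Matrix Completion with Optimal Dependence on the Link Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a low-rank matrix from randomly sampled, quantized entries. The error bounds of Klopp, Lafond, Moulines and Salmon for the nuclear norm penalized likelihood contain a condition number of the link, which is exponentially large in the usual models. We show that this factor is attained by that estimator, and that rescaling the score reduces it to its square root in the Kullback–Leibler bound. For binary data, one convex program attains the minimax Frobenius risk up to a universal constant under uniform sampling, for every continuous monotone link, rank and sample size. The same holds for the softmax link with any number of classes once the sample is large enough. For every factorized multi-class link, the minimax risk is attained up to a logarithm and a polynomial factor. All estimators adapt to the rank and can be computed in polynomial time.

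**Keywords:** low-rank matrix estimation; matrix completion; multinomial model; minimax risk.

## 1 Introduction

Ratings, votes and survey answers take few values. A common model draws each answer from a distribution $f(\bar X_{k,k'})$ on $p$ classes, where $f$ is a known link and $\bar X$ consists of $q$ matrices of size $m_1\times m_2$. These matrices have rank at most $r$ and entries bounded by $\gamma$. The aim is to recover $\bar X$ from $n$ answers at random positions.

The binary problem was introduced in [7] and studied under a max-norm constraint in [6]. Klopp, Lafond, Moulines and Salmon [14] obtained fast rates for the nuclear norm penalized likelihood. Put $M=m_1\vee m_2$ and $d=m_1+m_2$. Apart from sampling constants and a term of order $\sqrt{\log(d)/n}$, their results give
$$
\mathrm{KL}(\bar X,\hat X)\le Cq^2\frac{L_\gamma^2}{K_\gamma}\frac{rM\log d}{n},\qquad
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le Cq^2\frac{L_\gamma^2}{K_\gamma^2}\frac{rM\log d}{n}. \tag{1}
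$$
Here $L_\gamma$ bounds the score, and $K_\gamma$ is a lower bound on the curvature of the Hellinger distance. They point out that a factor $L_\gamma^2/K_\gamma$ separates their upper and lower bounds. This factor is of order $e^\gamma$ for the logit link, and at least of order $(1+e^\gamma)^q$ for the conditional logit link that they implement.

Later work treated exponential families [15], rank constraints [3] and Lipschitz losses [2], and removed the logarithm in related models [1, 18]. To our knowledge, the Frobenius bounds for likelihood-based estimators in the setting of (1) all retain the square of an inverse curvature. The two-stage estimator of [16] obtains the first power, with an instance-dependent curvature, in scalar exponential families. Its sample size condition requires many more observations than entries. Complexity-penalized likelihood over a discretized parameter set has Hellinger bounds free of $K_\gamma$ [22], but it is not known to be efficiently computable.

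This paper closes the exponential gap in Frobenius norm and improves the Kullback–Leibler bound. The table lists the coefficients of $rM/n$ under uniform sampling. In it, $Q=pq(1+L_\gamma\gamma)$, and $I_*\ge4K_\gamma$ is the smallest Fisher information. The lower bounds are quoted for large $n$.

| Link | Loss | Bound (1) | This paper | Lower bound |
|---|---|---|---|---|
| binary | KL | $L_\gamma^2K_\gamma^{-1}\log d$ | $L_\gamma K_\gamma^{-1/2}$ | |
| binary | Frobenius | $L_\gamma^2K_\gamma^{-2}\log d$ | $K_\gamma^{-1}$ | $K_\gamma^{-1}$ |
| factorized | KL | $q^2L_\gamma^2K_\gamma^{-1}\log d$ | $Q^CL_\gamma I_*^{-1/2}\log d$ | |
| factorized | Frobenius | $q^2L_\gamma^2K_\gamma^{-2}\log d$ | $Q^CI_*^{-1}\log d$ | $I_*^{-1}$ |
| softmax | Frobenius | not covered | $p^2e^{2\gamma}$ | $p^2e^{2\gamma}$ |

Optimality is claimed for the Frobenius loss only. We do not know whether a polynomial-time estimator can improve the factor $L_\gamma/\sqrt{K_\gamma}$ in the Kullback–Leibler bound.

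Several ingredients come from elsewhere. For logistic links our losses are versions of the exponential losses of boosting [11, 21]; see [5] for general pairings of losses and links. Estimation by variational inequalities follows [13], and the description of minimax risks by a modulus of continuity follows [8]. Grothendieck's inequality was used for matrix completion in [23], and the nuclear and max norms were combined in [9].

Section 2 states the upper bounds for binary data, the lower bounds, and the multi-class results. Section 3 gives an algorithm, and Section 4 contains the proofs.

### Notations

Let $m=m_1\wedge m_2$. The Euclidean and $\ell_1$ norms of vectors are $|\cdot|$ and $|\cdot|_1$. For a tensor $X=(X^l)_{l\le q}$ and a position $\omega=(k,k')$, write $X_\omega=(X^l_\omega)_{l\le q}$. We denote by $\|X\|_{\sigma,2}$ the Frobenius norm, and by $\|X\|_{\sigma,1}$ the sum of the nuclear norms of the slices $X^l$. The max-norm $\|A\|_{\max}$ of a matrix is the least value of $\max_k|u_k|\max_{k'}|v_{k'}|$ over factorizations $A_{k,k'}=\langle u_k,v_{k'}\rangle$.

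The symbol $\mathbb E_x$ means expectation for $Y\sim f(x)$. Put
$$
\mathrm{kl}(x,x')=\sum_jf^j(x)\log\frac{f^j(x)}{f^j(x')},\qquad
d_H^2(x,x')=\sum_j\Big(\sqrt{f^j(x)}-\sqrt{f^j(x')}\Big)^2,
$$
and $\mathrm{KL}(X,X')=(m_1m_2)^{-1}\sum_\omega\mathrm{kl}(X_\omega,X'_\omega)$. The letters $c$ and $C$ denote positive universal constants.

## 2 Main results

Let $\mathcal K\subset\mathbb R^q$ be compact and convex. Let $\mathcal X$ be the set of tensors with $X_\omega\in\mathcal K$ for all $\omega$. For $1\le r\le m$, let $\mathcal F(r)\subset\mathcal X$ consist of the tensors whose slices have rank at most $r$.

The data $(\omega_i,Y_i)_{i\le n}$ are i.i.d. The position $\omega_i$ has law $\Pi=(\pi_\omega)$, and $Y_i\sim f(\bar X_{\omega_i})$ given $\omega_i$, where $\bar X\in\mathcal F(r)$. The upper bounds use the sampling assumptions of [14], with $\mu$ normalized as in the proofs there.

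**H1.** We have $\pi_\omega\ge1/(\mu m_1m_2)$ for all $\omega$, and each row and each column has probability at most $\nu/m$.

Necessarily $\mu,\nu\ge1$. Set
$$
\varepsilon^2=\mu\nu\,\frac{rM}{n}.
$$

Each estimator is specified by a function $\psi(y,x)\in\mathbb R^q$, continuous in $x$, and a finite convex penalty $\Omega$. Define $F$ by
$$
\langle F(X),A\rangle=\frac1n\sum_{i=1}^n\langle\psi(Y_i,X_{\omega_i}),A_{\omega_i}\rangle .
$$
The estimator is any $\hat X\in\mathcal X$ such that
$$
\langle F(\hat X),\hat X-X\rangle+\Omega(\hat X)-\Omega(X)\le0\qquad\text{for all }X\in\mathcal X. \tag{2}
$$
A solution exists, by Brouwer's theorem applied to the map sending $X$ to the proximal point of $X-F(X)$ for $\Omega$ on $\mathcal X$. If $\psi$ is the gradient of a convex loss, (2) says that $\hat X$ minimizes the penalized empirical loss. None of our choices of $\psi$ and $\Omega$ depends on $r$ or $\mu$.

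### 2.1 One-bit matrix completion

Let $\mathcal K=[-\gamma,\gamma]$ and $Y\in\{0,1\}$, and write $f(x)$ for the probability of the label 1.

**H2.** The function $f:[-\gamma,\gamma]\to[0,1]$ is continuous and nondecreasing.

We use a regularized Pearson residual:
$$
\psi(y,x)=\frac{f(x)-y}{\sqrt{(f(x)+\eta)(1-f(x)+\eta)}},\quad \eta=\frac Mn,\qquad
\Omega(X)=168\sqrt{\frac{\nu}{mn}}\,\|X\|_{\sigma,1}. \tag{3}
$$
This $\psi$ is nondecreasing in $x$, so (2) is a convex program even when the likelihood is not log-concave. Put $\theta(x)=\arcsin\sqrt{f(x)}$, and define the modulus
$$
\rho(t)=\max\{|x-x'|:\ x,x'\in[-\gamma,\gamma],\ |\theta(x)-\theta(x')|\le t\}.
$$

**Theorem 1.** *Assume H1 and H2, and let $\hat X$ be given by (2) and (3). For all $n\ge1$ and $z\ge1$, with probability at least $1-e^{-zd}$,*
$$
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le Cz\mu\,\rho(\varepsilon)^2 .
$$
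*If $\log f$ and $\log(1-f)$ are $L_\gamma$-Lipschitz, then on the same event*
$$
\mathrm{KL}(\bar X,\hat X)\le Cz\mu L_\gamma\,\varepsilon\rho(\varepsilon).
$$

*Proof.* See Section 4.1.

In the binary case, [14] assumes this Lipschitz condition and
$$
K_\gamma=\inf_{|x|\le\gamma}\frac{f'(x)^2}{8f(x)(1-f(x))}>0 .
$$
Then $f'$ has constant sign, so H2 holds after exchanging the labels if necessary.

**Corollary 2.** *Under H1 and these two conditions, with probability at least $1-e^{-d}$,*
$$
\mathrm{KL}(\bar X,\hat X)\le C\mu^2\nu\frac{L_\gamma}{\sqrt{K_\gamma}}\frac{rM}{n},\qquad
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le C\mu^2\nu\frac{1}{K_\gamma}\frac{rM}{n}.
$$

*Proof.* We have $\theta'\ge\sqrt{2K_\gamma}$, and hence $\rho(t)\le t/\sqrt{2K_\gamma}$. ∎

Since $L_\gamma^2\ge8K_\gamma$, these bounds improve (1) for every binary link considered in [14], up to the universal constant.

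### 2.2 Minimax lower bounds for one-bit matrix completion

Define the minimax risk
$$
\mathcal R(r)=\inf_{\tilde X}\sup_{\bar X\in\mathcal F(r)}\frac{\mathbb E\|\tilde X-\bar X\|_{\sigma,2}^2}{m_1m_2},
$$
where the infimum is over all estimators.

**Theorem 3.** *Under H2, for every $\Pi$ and every $n$,*
$$
\mathcal R(r)\ge2^{-10}\rho\big(\sqrt{rM/n}\big)^2 .
$$

*Proof.* See Section 4.4.

Integrating the tail in Theorem 1 gives the matching upper bound. Under uniform sampling, therefore,
$$
\mathcal R(r)\asymp\rho\big(\sqrt{rM/n}\big)^2,
$$
with constants independent of $f,\gamma,r,n,m_1$ and $m_2$.

For the logit link, $\theta'(x)=1/(4\cosh(x/2))$. Thus a longest interval in the definition of $\rho$ starts at $-\gamma$, and $\theta'(x)\asymp e^{x/2}$ for $x\le0$. It follows that
$$
\mathcal R(r)\asymp\min\Big\{\gamma,\ \log\Big(1+\sqrt{e^\gamma rM/n}\Big)\Big\}^2 .
$$

The next result shows that the estimator had to be changed. No tuning of the penalized likelihood improves the powers of $K_\gamma$ in (1).

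**Proposition 4.** *Consider the logit link with $\gamma\ge2$ and uniform sampling. Let $m_1=m_2=m\ge e^{2\gamma}\vee2^{12}$ be even. There is $\bar X\in\mathcal F(1)$ with the following property. For all large $n$, with probability at least $3/4$, simultaneously for all $\lambda\ge0$, every minimizer $\tilde X$ over $\mathcal X$ of the normalized negative log-likelihood plus $\lambda\|X\|_{\sigma,1}$ satisfies*
$$
\mathrm{KL}(\bar X,\tilde X)\ge ce^{\gamma}\frac mn,\qquad
\frac{\|\tilde X-\bar X\|_{\sigma,2}^2}{m^2}\ge ce^{2\gamma}\frac mn .
$$

*Proof.* See Section 4.5.

In the same setting, Corollary 2 gives $Ce^{\gamma/2}m/n$ and $Ce^\gamma m/n$.

### 2.3 Extension to multi-class problems

Let $Y\in\{1,\dots,p\}$ with $p\ge2$, and let $\mathcal K=[-\gamma,\gamma]^q$.

**H3.** The link factorizes as $f^j(x)=\prod_{l\le q}g^j_l(x_l)$. Each function $\ell_l(j,\cdot)=-\log g^j_l$ is convex and differentiable, and its derivative $s_l(j,\cdot)$ is bounded by $L_\gamma$ in absolute value. The Fisher informations $I_l(x)=\mathbb E_x\,s_l(Y,x_l)^2$ satisfy $I_*=\min_{l,x}I_l(x)>0$.

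This covers the multi-class setting of [14], whose proof also uses convexity. Indeed, their condition $d_H^2(x,x')\ge K_\gamma|x-x'|^2$ gives $I_*\ge4K_\gamma$ on letting $x'\to x$ along a coordinate.

To define the estimator, rescale $x$ so that $L_\gamma=1$. Extend each $\ell_l(y,\cdot)$ to $\mathbb R$ by its tangents at $\pm\gamma$, and put
$$
\tilde\ell(y,x)=\sum_l\frac q2\int_{-1/q}^{1/q}\ell_l(y,x_l+t)\,dt,\qquad
v(y,x)=\frac{\nabla\tilde\ell(y,x)}{f^y(x)+I_*}.
$$
Recall that $Q=pq(1+L_\gamma\gamma)$. With universal constants $C_1,C_2$ fixed in the proof, take
$$
\begin{aligned}
\psi_l(y,x)&=\frac{s_l(y,x_l)}{\sqrt{I_l(x)}}+Q^{-C_1}\sqrt{I_*}\,\big(v_l(y,x)-\mathbb E_xv_l(Y,x)\big),\\
\Omega(X)&=Q^{C_2}\Big(\sqrt{\frac\nu{mn}}\,\|X\|_{\sigma,1}+\frac{M\log d}{n\sqrt{I_*}}\sum_l\|X^l\|_{\max}^2\Big).
\end{aligned} \tag{4}
$$
The first term of $\psi$ is the standardized score. Its variance can be large when $x$ badly underestimates the probability of some class, and the second term pushes the estimator away from such points.

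**Theorem 5.** *Assume H1 and H3, and let $\hat X$ be given by (2) and (4). For every $n$, with probability at least $1-e^{-d}$,*
$$
\mathrm{KL}(\bar X,\hat X)\le Q^C\mu^2\nu\frac{L_\gamma}{\sqrt{I_*}}\frac{rM\log d}{n},\qquad
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le Q^C\mu^2\nu\frac1{I_*}\frac{rM\log d}{n}.
$$
*Conversely, for every link satisfying H3 and every $\Pi$,*
$$
\mathcal R(r)\ge c\min\Big\{\gamma^2,\ L_\gamma^{-2},\ \frac{rM}{nI_*}\Big\}.
$$

*Proof.* See Sections 4.2 and 4.4.

Because of the factor $Q^C$, this improves (1) when $L_\gamma^2/K_\gamma$ exceeds a fixed power of $Q$. The conditional logit link of [14, Section 3] has $p=q+1$, $L_\gamma=1$ and $I_*=e^\gamma(1+e^\gamma)^{-q-1}$. For this link, the exponential factor falls from $(1+e^\gamma)^q$ to $(1+e^\gamma)^{q/2}$ in the Kullback–Leibler bound. In the Frobenius bound it falls from $(1+e^\gamma)^{2q}$ to the optimal $(1+e^\gamma)^q$.

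The softmax link $f^j(x)=e^{x_j}/\sum_ke^{x_k}$ does not factorize, but it admits a sharp result. Take $q=p$ and $\mathcal K=\{x\in[-\gamma,\gamma]^p:\sum_jx_j=0\}$, and use the convex program given by
$$
\psi=\nabla_x\ell,\qquad \ell(y,x)=\sum_{k=1}^pe^{(x_k-x_y)/2},\qquad
\Omega(X)=112\sqrt{\frac{p\nu}{mn}}\,\|X\|_{\sigma,1}. \tag{5}
$$

**Theorem 6.** *Assume H1 and the softmax link, and let $\hat X$ be given by (2) and (5). For all $n\ge1$ and $z\ge1$, with probability at least $1-e^{-zd}$,*
$$
\mathrm{KL}(\bar X,\hat X)\le Cz\mu^2\nu\,pe^\gamma(p\wedge e^\gamma)\frac{rM}n,\qquad
\frac{\|\hat X-\bar X\|_{\sigma,2}^2}{m_1m_2}\le Cz\mu^2\nu\,p^2e^{2\gamma}\frac{rM}n .
$$
*Conversely, for every $\Pi$, we have $\mathcal R(r)\ge c\min\{p\gamma^2,\ p,\ p^2e^{2\gamma}rM/n\}$.*

*Proof.* See Sections 4.3 and 4.4.

## 3 Implementation

The operator $F$ associated with (4) need not be monotone, but it is not necessary to solve (2) exactly. Define
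$$
\Gamma(X)=\langle F(X),X-\bar X\rangle+\Omega(X)-\Omega(\bar X),
$$
so that $\Gamma(\hat X)\le0$. The proofs bound the errors of *every* $X\in\mathcal X$ by a multiple of $\Gamma(X)$ plus a remainder; see (11) and (17). The squared error and $\mathrm{kl}(\bar x,\cdot)$ are convex. The only exception is $\mathrm{kl}$ under H2, which is bounded through the convex function $\Phi$ of Section 4.1. By Jensen's inequality, it suffices to average points over which the mean of $\Gamma$ is small.

Starting from $X_1=0$, iterate
$$
X_{t+1}=\mathrm{Proj}_{\mathcal X}\big(X_t-\kappa(F(X_t)+Z_t)\big),\qquad Z_t\in\partial\Omega(X_t).
$$
Let $R_0$ be the diameter of $\mathcal X$, let $G_0$ bound $\|F(X_t)+Z_t\|_{\sigma,2}$, and take $\kappa=R_0/(G_0\sqrt T)$. Expanding $\|X_{t+1}-\bar X\|_{\sigma,2}^2$ and summing gives
$$
\frac1T\sum_{t\le T}\Gamma(X_t)\le\frac1T\sum_{t\le T}\langle F(X_t)+Z_t,X_t-\bar X\rangle\le\frac{R_0G_0}{\sqrt T}.
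$$
The average of $X_1,\dots,X_T$ therefore obeys the stated upper bounds once the right side is below the remainder.

In Theorem 1 only $\varepsilon\le1$ needs consideration. There $R_0=2\gamma\sqrt{m_1m_2}$ and $|\psi|\le\sqrt{n/M}$, while the remainder is at least $c\gamma\varepsilon^2$. Hence $T$ can be polynomial in $n$ and $d$, uniformly in the link. In Theorems 5 and 6, the factors $I_*^{-1/2}$ and $e^\gamma$ in $G_0$ also appear in the remainders, so $T$ is polynomial in $n,d$ and $Q$ (respectively $p$ and $\gamma$).

Each step requires singular value decompositions. For (4) it also requires a subgradient of the max-norm, which a semidefinite program provides to any prescribed additive accuracy. This accuracy is simply added to the last display.

## 4 Proofs of main results

Write $P$ for the law of $(\omega_1,Y_1)$ and $P_n$ for the empirical measure. For $X\in\mathcal X$, put
$$
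\Delta=X-\bar X,\qquad N^2=\sum_\omega\pi_\omega|\Delta_\omega|^2,\qquad P\mathrm{kl}=\sum_\omega\pi_\omega\,\mathrm{kl}(\bar X_\omega,X_\omega).
$$
By H1,
$$
\frac{\|\Delta\|_{\sigma,2}^2}{m_1m_2}\le\mu N^2,\qquad \mathrm{KL}(\bar X,X)\le\mu P\mathrm{kl}. \tag{6}
$$

Project $\Delta^l$ on both sides onto the orthogonal complements of the singular spaces of $\bar X^l$, and call the result $\Delta^l_\perp$. The nuclear norms of $\bar X^l$ and $\Delta^l_\perp$ add. The matrix $\Delta^l-\Delta^l_\perp$ has rank at most $2r$ and Frobenius norm at most that of $\Delta^l$. As in [14], the triangle inequality gives
$$
\|\Delta\|_{\sigma,1}\le\|X\|_{\sigma,1}-\|\bar X\|_{\sigma,1}+2\sqrt{2qr}\,\|\Delta\|_{\sigma,2}.
$$
Combined with (6), this yields
$$
\sqrt{\frac\nu{mn}}\big(\|\Delta\|_{\sigma,1}-\|X\|_{\sigma,1}+\|\bar X\|_{\sigma,1}\big)\le2\sqrt{2q}\,\varepsilon N. \tag{7}
$$

At a single position we write $\bar x$ for the true value, $x$ for a candidate and $\delta=x-\bar x$. A function $\varphi(y,\delta)$, which may depend on $\bar x$, is evaluated on $(\omega,y)$ by taking $\bar x=\bar X_\omega$ and $\delta=\Delta_\omega$. This defines $P\varphi$ and $P_n\varphi$.

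Let $a,b,\sigma>0$ satisfy $ab\ge2\sigma^2$ and $b\ge\sigma\,\mathrm{diam}(\mathcal K)$. Call $\psi$ *$(a,b,\sigma)$-admissible* if for every $\bar x\in\mathcal K$ there is a function $\varphi$ with $\varphi(y,0)=0$ such that, on $\mathcal K-\bar x$:

- **(a)** $\langle\psi(y,\bar x+\delta),\delta\rangle\ge\varphi(y,\delta)\vee(-b)$;
- **(b)** $|\varphi(y,\delta)-\varphi(y,\delta')|^2\le\sum_l\zeta_l(y)^2(\delta_l-\delta_l')^2$, where $\mathbb E_{\bar x}\zeta_l(Y)^2\le\sigma^2$ for each $l$;
- **(c)** $\mathbb E_{\bar x}\varphi(Y,\delta)\ge a|\delta|^2-\sigma\sqrt q\,\varepsilon|\delta|$.

### 4.1 Proof of Theorem 1

Cut an interval into pieces on each of which $\theta$ increases by at most $t$. This gives
$$
|x-x'|\le\rho(t)\big(1+|\theta(x)-\theta(x')|/t\big),\qquad \rho(2t)\le2\rho(t). \tag{8}
$$
Write $\rho=\rho(\varepsilon)$. If $\varepsilon>1$, then $\gamma\le\rho$, and both claims follow from $|\delta|\le2\gamma$ and $\mathrm{kl}\le2\gamma L_\gamma$. Assume now that $\varepsilon\le1$. Then $\sqrt\eta\le\varepsilon$, and (8) gives $2\gamma\le3\rho/\varepsilon$. We show that $\psi$ is admissible with
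$$
a=\frac{\varepsilon}{2\rho},\qquad b=\frac{36\rho}{\sqrt\eta},\qquad\sigma=3.
$$
The two constraints on $a,b,\sigma$ hold by the preceding inequalities.

For $u\in[0,1]$, let
$$
S(u)=(u+\eta)(1-u+\eta),\qquad \vartheta_\eta(u)=\arcsin\sqrt{\frac{u+\eta}{1+2\eta}} .
$$
For both $y=0$ and $y=1$,
$$
\frac{d}{du}\frac{u-y}{\sqrt{S(u)}}=\frac{|u-y|/2+\eta+\eta^2}{S(u)^{3/2}}\ge\frac1{2\sqrt{S(u)}}=\vartheta_\eta'(u)\ge\frac13. \tag{9}
$$
Define
$$
\Phi(\delta)=\int_0^\delta\big[\vartheta_\eta(f(\bar x+t))-\vartheta_\eta(f(\bar x))\big]dt,\qquad
\varphi(y,\delta)=\psi(y,\bar x)\delta+\Phi(\delta).
$$
The function $\Phi$ is convex and nonnegative.

*Condition (a).* By (9) and monotonicity, $\delta\psi(y,x)\ge\varphi(y,\delta)$. The product $\delta\psi(y,x)$ can be negative only if $y=1,\ \delta>0$ or $y=0,\ \delta<0$. In the first case, $|\psi(1,x)|\le(f(x)+\eta)^{-1/2}$, and (8) gives $\delta\le\rho(1+2\sqrt{f(x)}/\varepsilon)$. Therefore
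$$
\delta|\psi(1,x)|\le\rho/\sqrt\eta+2\rho/\varepsilon\le b .
$$
The second case is symmetric.

*Condition (b).* Take $\zeta(y)=|\psi(y,\bar x)|+\pi/2$, and use $\mathbb E_{\bar x}\psi(Y,\bar x)^2\le1$.

*Condition (c).* We have $\mathbb E_{\bar x}\varphi=\Phi$. The function $\vartheta_0-\vartheta_\eta$ is increasing on $[0,1]$, with total increase $2\vartheta_\eta(0)\le2\sqrt\eta\le2\varepsilon$. By (8), the integrand of $\Phi$ thus has absolute value at least $\varepsilon|t|/\rho-3\varepsilon$. Hence $\Phi(\delta)\ge a\delta^2-3\varepsilon|\delta|$.

Lemma 7 below now gives $2P\Phi+aN^2\le Cz\varepsilon\rho$ at $X=\hat X$. In particular $N^2\le Cz\rho^2$.

Under the Lipschitz condition, $\Lambda=\log(f/(1-f))$ is nondecreasing and $2L_\gamma$-Lipschitz. By the last inequality in (9),
$$
\mathrm{kl}(\bar x,x)=\int_{\bar x}^x(f(t)-f(\bar x))\,\Lambda'(t)\,dt\le6L_\gamma\Phi(\delta).
$$
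Both claims follow from (6). ∎

**Lemma 7.** *Assume H1. Let $\psi$ be $(a,b,\sigma)$-admissible, and let $\Omega=56\sigma\sqrt{\nu/(mn)}\,\|\cdot\|_{\sigma,1}$. For $z\ge1$, with probability at least $1-e^{-zd}$, every $X\in\mathcal X$ satisfies*
$$
P\varphi\le\Gamma(X)+160\sigma\sqrt q\,\varepsilon N+\frac a2N^2+\frac{78zbqM}n, \tag{10}
$$
*and consequently*
$$
2P\varphi+aN^2\le8\Gamma(X)+C\Big(\frac{q\sigma^2\varepsilon^2}a+\frac{zbqM}n\Big). \tag{11}
$$

*Proof.* The function $\varphi^\flat=\varphi\vee(-b)$ vanishes at $\delta=0$ and satisfies (b). Thus $P(\varphi^\flat)^2\le\sigma^2N^2\le b^2$, and $P\varphi^\flat-\varphi^\flat\le2b$.

Apply Lemma 8 to $\varphi^\flat$ with $u=\sigma\sqrt{\nu/m}$ and $t=zd$. We have $P\varphi\le P\varphi^\flat$, and (a) gives $P_n\varphi^\flat\le\langle F(X),\Delta\rangle$. Together with (7) and $\sigma^2/b\le a/2$, this proves (10).

By (c), $aN^2\le P\varphi+\sigma\sqrt q\,\varepsilon N$. Adding three quarters of this inequality to (10) gives
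$$
\tfrac14(P\varphi+aN^2)\le\Gamma(X)+161\sigma\sqrt q\,\varepsilon N+78zbqM/n .
$$
The middle term on the right is at most $aN^2/8+Cq\sigma^2\varepsilon^2/a$, which proves (11). ∎

The next lemma requires only second moments of the Lipschitz constants. This is what allows large rescaled scores.

**Lemma 8.** *Let $\mathcal D$ be a set of tensors, let $\varphi_\Delta(\omega,y)$, $\Delta\in\mathcal D$, be real functions, and let $b,u>0$. Suppose that for all $\Delta,\Delta'\in\mathcal D$,*
$$
|\varphi_\Delta-\varphi_{\Delta'}|^2\le\sum_l\zeta_l(\omega,y)^2(\Delta^l_\omega-\Delta'^l_\omega)^2,\qquad P\varphi_\Delta-\varphi_\Delta\le2b.
$$
*Suppose also that $P(\zeta_l^2\mathbf 1_{\omega\in A})\le u^2$ for every $l$ and every row or column $A$. Then, for $t\ge0$, with probability at least $1-e^{-t}$, every $\Delta\in\mathcal D$ satisfies*
$$
(P-P_n)\varphi_\Delta\le\frac{56u}{\sqrt n}\|\Delta\|_{\sigma,1}+\frac{P\varphi_\Delta^2}b+\frac{b(35qd+4t)}n .
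$$

*Proof.* We use four known inequalities. Below, all $\epsilon_i$ and $\epsilon_{il}$ are independent Rademacher signs.

1. *Vector contraction* [20]. If $|h_i(s)-h_i(s')|\le|H_i(s)-H_i(s')|$ with $H_i$ vector-valued, then $\mathbb E\sup_s\sum_i\epsilon_ih_i(s)\le\sqrt2\,\mathbb E\sup_s\sum_{i,l}\epsilon_{il}H_i(s)_l$.
2. *Grothendieck's inequality.* For vectors of norm at most one, $\sum A_{k,k'}\langle u_k,v_{k'}\rangle\le2\|A\|_{\infty\to1}$.
3. *Gittens and Tropp* [12]. If $A$ has independent centered entries with variances $V_{k,k'}$, then
$$\mathbb E\|A\|_{\infty\to1}\le2\sum_k\Big(\sum_{k'}V_{k,k'}\Big)^{1/2}+2\sum_{k'}\Big(\sum_kV_{k,k'}\Big)^{1/2}.$$
4. *Bousquet's inequality* [4, Theorem 12.5]. Let $Z$ be a supremum of sums of $n$ centered i.i.d. terms bounded above by $2b$, each sum having variance at most $V$. With probability at least $1-e^{-x}$, we have $Z\le\mathbb EZ+\sqrt{2x(V+4b\,\mathbb EZ)}+2bx/3$.

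By continuity, all suprema may be taken over countable sets.

Put $\tau=u\sqrt n$. Let $j=(j_{l,v})$ be an array of positive integers, where $l\le q$ and $v$ ranges over the $d$ rows and columns. Write $|j|=\sum j_{l,v}$ and $T_{l,v}=j_{l,v}b/\tau$. For an integer $s\ge1$, let $\mathcal D(j,s)$ consist of those $\Delta\in\mathcal D$ that satisfy $nP\varphi_\Delta^2\le sb^2$ and admit factorizations
$$
\Delta^l_{k,k'}=\langle w_{l,k},w_{l,k'}\rangle,\qquad|w_{l,v}|^2\le T_{l,v}.
$$
For a nonempty class, let $Z=\sup_{\mathcal D(j,s)}n(P-P_n)\varphi_\Delta$.

Write $\omega_i=(k_i,k_i')$, and let $E_i$ be the matrix unit at $\omega_i$. Symmetrization and inequalities 1 and 2 give
$$
\mathbb EZ\le4\sqrt2\sum_l\mathbb E\Big\|\sum_i\epsilon_{il}\,\zeta_l(\omega_i,Y_i)\sqrt{T_{l,k_i}T_{l,k_i'}}\,E_i\Big\|_{\infty\to1}.
$$
Apply inequality 3 conditionally on the data, and then Jensen's inequality. With $e_{k,k'}=P(\zeta_l^2\mathbf 1_{\omega=(k,k')})$, the sum over rows is at most
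$$
\sum_k\Big(nT_{l,k}\sum_{k'}e_{k,k'}T_{l,k'}\Big)^{1/2}\le\tau\Big(\sum_kT_{l,k}\Big)^{1/2}\Big(\sum_{k'}T_{l,k'}\Big)^{1/2}\le\frac b2\sum_vj_{l,v}.
$$
The sum over columns has the same bound. Hence $\mathbb EZ\le8\sqrt2\,b|j|\le12b|j|$.

Use inequality 4 with $x=t+|j|+s/8+3$. Outside an event of probability $e^{-x}$,
$$
Z\le2\mathbb EZ+sb/2+4bx\le28b|j|+sb+4b(t+3).
$$
Since $\sum_je^{-|j|}=(e-1)^{-qd}\le1$ and $\sum_se^{-s/8}\le8$, this holds for all $(j,s)$ with probability at least $1-e^{-t}$.

Given $\Delta$, singular value decompositions provide factorizations with $\sum_{l,v}|w_{l,v}|^2=2\|\Delta\|_{\sigma,1}$. So $\Delta$ belongs to a class with
$$
|j|\le qd+2\tau\|\Delta\|_{\sigma,1}/b,\qquad s\le1+nP\varphi_\Delta^2/b^2 .
$$
Substituting these bounds and using $qd\ge2$ completes the proof. ∎

### 4.2 Proof of the upper bounds in Theorem 5

We work in the units where $L_\gamma=1$, and put $a=\sqrt{I_*}\le1$. In this section, $A\lesssim B$ means $A\le Q^CB$. Since $Q\ge2$, this notation absorbs universal constants. Note that $|\delta|_1\lesssim1$.

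**Step 1: the population drift.** Let $k_l=\mathbb E_{\bar x}[\ell_l(Y,x_l)-\ell_l(Y,\bar x_l)]$. By the factorization, $k_l$ is the divergence caused by changing coordinate $l$ alone, and $\mathrm{kl}(\bar x,x)=\sum_lk_l$. Put $D_0=\sum_lk_l/\sqrt{I_l(x)}$. We claim that
$$
D_0\ge\mathrm{kl}(\bar x,x),\qquad D_0\gtrsim a|\delta|^2. \tag{12}
$$
The first bound follows from $I_l\le1$.

For the second, let $J=\{l:|\delta_l|>1/q\}$. If $J$ is empty, Lemma 9 below gives $k_l\gtrsim I_l(\bar x)\delta_l^2\gtrsim I_l(x)\delta_l^2$, and the claim follows.

Otherwise, let $x^J$ agree with $x$ on $J$ and with $\bar x$ elsewhere. Then $|x^J-x|_1\le1$, and Lemma 9 gives
$$
\sum_{l\in J}k_l=\mathrm{kl}(\bar x,x^J)\gtrsim\sum_{l\in J}I_l(x^J)\delta_l^2\gtrsim\max_{l\in J}I_l(x).
$$
The index $l\in J$ with the largest $k_l$ therefore satisfies $k_l\gtrsim I_l(x)$. Hence $D_0\gtrsim a\gtrsim a|\delta|^2$, which proves (12).

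**Step 2: a locally Lipschitz minorant.** Let $t_l=|\delta_l|\vee1$, and define
$$
\varphi(y,\delta)=\sum_l\frac{t_l\big[\ell_l(y,x_l)-\ell_l(y,x_l-\delta_l/t_l)\big]}{\sqrt{I_l(x)}}
+Q^{-C_1}a\,\big\langle v(y,x)-\mathbb E_xv(Y,x),\delta\big\rangle .
$$
By convexity, the $l$-th numerator lies between $\ell_l(y,x_l)-\ell_l(y,\bar x_l)$ and $s_l(y,x_l)\delta_l$. Thus $\varphi\le\langle\psi(y,x),\delta\rangle$. Put
$$
\beta(y,x)=\frac1{f^y(x)+I_*},\qquad B(x)=\mathbb E_{\bar x}\beta(Y,x),\qquad D=\mathbb E_{\bar x}\varphi(Y,\delta).
$$
Then
$$
D\ge D_0+Q^{-C_1}a\sum_j\big(f^j(\bar x)-f^j(x)\big)\,\beta(j,x)\,\langle\nabla\tilde\ell(j,x),\delta\rangle .
$$
The function $\tilde\ell(j,\cdot)$ is convex and differs from $-\log f^j$ by at most $1/2$. Its partial derivatives are bounded by one and are $q$-Lipschitz. There are two kinds of terms in the sum.

- If $f^j(\bar x)\le e^2f^j(x)$, then $|f^j(\bar x)/f^j(x)-1|\le e^2|\delta|_1$. The term is at least $-e^2|\delta|_1^2$. Moreover, $f^j(\bar x)\beta(j,x)\le8$.
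- Otherwise, $\langle\nabla\tilde\ell(j,x),\delta\rangle\ge\log(f^j(\bar x)/f^j(x))-1\ge1$. The term is at least $f^j(\bar x)\beta(j,x)/2$.

By (12), we can fix $C_1$ so that the terms of the first kind cost at most $D_0/2$. Then
$$
D\ge\tfrac12\mathrm{kl}(\bar x,x),\qquad D\gtrsim a|\delta|^2+a\,(B(x)-8p)_+ . \tag{13}
$$

Next, $s_l(y,x_l)^2(f^y(x)+I_*)\le2I_l(x)$ for every $x$. The functions $\log I_l$ and $\log\beta(y,\cdot)$ are Lipschitz for $|\cdot|_1$, with constants 3 and 1. Hence
$$
|s_l(y,t)|/\sqrt{I_l(x)}\lesssim\sqrt{\beta(y,x)}\qquad\text{if }|t-x_l|\le1,\ |t|\le\gamma .
$$
Also, $v$ and its first derivatives are $\lesssim\beta$, while $\mathbb E_xv(Y,x)$ and its first derivatives are $\lesssim1$. Since $a\beta\le\sqrt\beta$ and $\beta\ge1/2$, the function $\varphi(y,\cdot)$ is Lipschitz, and
$$
|\varphi(y,\delta)|\lesssim|\delta|\sqrt{\beta(y,x)},\qquad|\nabla_\delta\varphi(y,\delta)|\lesssim\sqrt{\beta(y,x)}\quad\text{a.e.} \tag{14}
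$$
It follows that $|\varphi|\lesssim1/a$. By (13), also $\mathbb E_{\bar x}\varphi^2\lesssim|\delta|^2B(x)\lesssim D/a$. We may therefore fix $b=Q^C/a$ such that
$$
|\varphi|\le b,\qquad P\varphi^2/b\le P\varphi/4 . \tag{15}
$$

**Step 3: localization.** For an integer $R\ge1$, let $\mathcal X_R=\{X\in\mathcal X:\max_l\|\Delta^l\|_{\max}\le R\}$. We cover this set by Maurey's sampling argument.

By Grothendieck's inequality and duality, each $\Delta^l/(2R)$ is a convex combination of rank-one sign matrices. Sample $\lceil32q^2R^2\log(4m_1m_2)\rceil$ terms from this combination. By Hoeffding's inequality, with positive probability $2R$ times their average is within $1/(2q)$ of $\Delta^l$ in every entry. There are at most $2^d$ rank-one sign matrices. Hence $\mathcal X_R$ is a union of $n_R$ cells of entrywise diameter at most $1/q$, where
$$
\log n_R\lesssim R^2d\log d .
$$

Fix a cell and a point $X^\circ$ in it. By (14), the Lipschitz condition of Lemma 8 holds on this cell with $\zeta_l^2=\zeta^2=Q^C\beta(y,X^\circ_\omega)$.

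Call a position $\omega$ *heavy* if $B(X^\circ_\omega)>48p$, and *light* otherwise. Here $B$ is computed with $\bar x=\bar X_\omega$, so this classification is deterministic. For $X$ in the cell and $\omega$ heavy,
$$
B(X_\omega)-8p\ge(e^{-1}-1/6)\,B(X_\omega^\circ).
$$
By (13), the number $V=P(\zeta^2\mathbf 1_{\rm heavy})$ thus satisfies
$$
V\lesssim P\varphi/a\qquad\text{for every $X$ in the cell}. \tag{16}
$$

**Step 4: deviations.** We apply Lemma 8 twice on each cell, with $t=\log n_R+R+d+1$.

For $\varphi\mathbf 1_{\rm light}$, H1 allows $u\lesssim\sqrt{\nu/m}$.

For $\varphi\mathbf 1_{\rm heavy}$ we may assume $V>0$, and we first rescale rows and columns as for the smoothed trace norm of [10]. Let $V_k$ and $V'_{k'}$ be the contributions of row $k$ and column $k'$ to $V$. Set
$$
\alpha_k=1+\frac{m_1V_k}V,\qquad\alpha'_{k'}=1+\frac{m_2V'_{k'}}V,\qquad
\tilde\Delta^l_{k,k'}=\sqrt{\alpha_k\alpha'_{k'}}\,\Delta^l_{k,k'} .
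$$
In the variable $\tilde\Delta$, the squared Lipschitz constant is $\zeta^2\mathbf 1_{\rm heavy}/(\alpha_k\alpha'_{k'})$. Lemma 8 therefore applies with $u^2=V/m$. Since $\sum\alpha_k=2m_1$ and $\sum\alpha'_{k'}=2m_2$, max-norm factorizations give $\|\tilde\Delta\|_{\sigma,1}\le2qR\sqrt{m_1m_2}$.

Add the two inequalities, use (15), and take a union bound over the cells and over $R$. With probability at least $1-e^{-d}$, for all $R$ and all $X\in\mathcal X_R$,
$$
(P-P_n)\varphi\le\frac{P\varphi}4+Q^C\Big(\sqrt{\frac\nu{mn}}\|\Delta\|_{\sigma,1}+R\sqrt{\frac{VM}n}+\frac{R^2M\log d}{an}\Big).
$$
By (16), the term containing $V$ is at most $P\varphi/4+Q^CR^2M/(an)$, with a larger $C$.

**Step 5: conclusion.** A matrix of rank at most $r$ with entries bounded by $\gamma$ has max-norm at most $\gamma\sqrt r$ [17]. Given $X$, we can thus choose $R$ with $X\in\mathcal X_R$ and
$$
R^2\le3\Big(1+r\gamma^2+\sum_l\|X^l\|_{\max}^2\Big).
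$$
Fix $C_2$ so large that the coefficients in $\Omega$ dominate the resulting coefficients of $\|\Delta\|_{\sigma,1}$ and $\sum_l\|X^l\|_{\max}^2$. Using $P_n\varphi\le\langle F(X),\Delta\rangle$, inequality (7) and $\sum_l\|\bar X^l\|_{\max}^2\le qr\gamma^2$, we obtain
$$
\tfrac12P\varphi\le\Gamma(X)+Q^C\big(\varepsilon N+\varepsilon^2\log(d)/a\big).
$$
By (13), $aN^2\lesssim P\varphi$. Hence, for every $X\in\mathcal X$,
$$
P\varphi\le4\Gamma(X)+Q^C\varepsilon^2\log(d)/a . \tag{17}
$$
At $X=\hat X$, (13) now gives $P\mathrm{kl}\lesssim\varepsilon^2\log(d)/a$ and $N^2\lesssim\varepsilon^2\log(d)/a^2$. Apply (6) and return to the original units, in which $a=\sqrt{I_*}/L_\gamma$. ∎

**Lemma 9.** *Assume H3 with $L_\gamma=1$. Each $\log I_l$ is 3-Lipschitz for $|\cdot|_1$. For all $\bar x,x\in\mathcal K$,*
$$
\mathrm{kl}(\bar x,x)\gtrsim\sum_l\big(I_l(\bar x)+I_l(x)\big)\delta_l^2 .
$$

*Proof.* Differentiating $\sum_jf^j=1$ gives $\mathbb E_xs_l(Y,x_l)=0$. If $x'$ is obtained from $x$ by increasing coordinate $l$, then
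$$
\mathbb E_{x'}\big[s_l(Y,x_l')-s_l(Y,x_l)\big]=\sum_j\big(f^j(x)-f^j(x')\big)s_l(j,x_l)=O(x_l'-x_l).
$$
The increments on the left are nonnegative, and the $f^j$ are bounded away from zero on $\mathcal K$. So each $s_l(j,\cdot)$ is Lipschitz.

Differentiating again gives $\mathbb E_xs_l'=I_l(x)$ for almost every $x_l$, where $s_l'\ge0$. Hence
$$
|\partial_lI_l|=|\mathbb E_x(2s_ls_l'-s_l^3)|\le3I_l,\qquad|\partial_kI_l|=|\mathbb E_xs_ks_l^2|\le I_l\quad(k\ne l).
$$
This proves the first claim.

As a function of $x_l$, the quantity $k_l$ of Step 1 is convex and vanishes with its derivative at $\bar x_l$. For almost every $x_l$ with $|\delta_l|\le1$, its second derivative is $\mathbb E_{\bar x}s_l'(Y,x_l)\ge e^{-4}I_l(\bar x)$. Thus
$$
k_l\ge\frac{e^{-4}I_l(\bar x)\delta_l^2}{2(1\vee|\delta_l|)},
$$
which gives the bound with $I_l(\bar x)$.

Finally, $d_H^2\le\mathrm{kl}\le(2+A)d_H^2$ whenever all log-likelihood ratios are at most $A$ [19, Lemma 7.23]. Here we can take $A=2q\gamma$, so $\mathrm{kl}(x,\bar x)\lesssim\mathrm{kl}(\bar x,x)$. Exchanging $x$ and $\bar x$ gives the bound with $I_l(x)$. ∎

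### 4.3 Proof of the upper bounds in Theorem 6

We verify admissibility with $a=e^{-\gamma}/16$, $b=128pe^\gamma$ and $\sigma=2\sqrt p$. The constraints on these numbers hold because $\mathrm{diam}(\mathcal K)\le2\gamma\sqrt p$.

Let $w=1\vee pe^{-\gamma}$. On $\mathcal K$ we have $f^k(x)\le1\wedge e^{x_k-x_y}$. The arithmetic–geometric mean inequality also gives $f^k(x)\le e^{x_k}/p$. Hence $wf^k(x)\le e^{(x_k-x_y)/2}$ for all $k$ and $y$, and in particular $f^k\le1/w$.

For $h$ with $\sum_kh_k=0$, we have $\sum_k(h_k-h_y)^2\ge|h|^2$. Therefore
$$
h^\top\nabla^2\ell(y,x)h=\frac14\sum_ke^{(x_k-x_y)/2}(h_k-h_y)^2\ge\frac14\max\big\{e^{-\gamma}|h|^2,\ w\,\mathrm{Var}_{k\sim f(x)}(h_k)\big\}.
$$
The variance is the Hessian form of $\mathrm{kl}(\bar x,\cdot)$ at $x$. By convexity and Taylor's formula,
$$
\langle\psi(y,x),\delta\rangle\ge\ell(y,x)-\ell(y,\bar x)\ge\varphi(y,\delta):=\langle\psi(y,\bar x),\delta\rangle+a|\delta|^2+\frac w8\mathrm{kl}(\bar x,x).
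$$
Since $0\le\ell\le pe^\gamma$, condition (a) holds.

Write $\bar f=f(\bar x)$. Then
$$
\langle\psi(y,\bar x),h\rangle=\frac12\sum_k\sqrt{\bar f^k/\bar f^y}\,(h_k-h_y).
$$
This has mean zero by antisymmetry, which gives (c). Its absolute value is at most $(|h|+\sqrt p\,|h_y|)/(2\sqrt{\bar f^y})$.

The remaining terms of $\varphi$ have gradient $2a\delta+w(f(x)-\bar f)/8$, whose norm is at most $\sqrt p/8+\sqrt w/4\le\sqrt p/2$. So (b) holds with
$$
\zeta_l(y)^2=\frac34\Big(\frac{1+p\mathbf 1_{y=l}}{\bar f^y}+p\Big),\qquad\mathbb E_{\bar x}\zeta_l(Y)^2=\frac{9p}4\le\sigma^2 .
$$
Lemma 7 gives $aN^2+wP\mathrm{kl}\le Czp^2e^\gamma\varepsilon^2$ at $X=\hat X$. The bounds follow from (6). ∎

### 4.4 Proof of Theorem 3 and of the multi-class lower bounds

Each bound is an application of Lemma 10 below.

*Theorem 3.* Let $t=\frac12\sqrt{rM/n}$, and choose $x(0),x(1)$ attaining $h=\rho(t)$. Then $d_H^2(x(0),x(1))\le2(1-\cos t)\le t^2$. Apply the lemma with $k=1$, and use $\rho(t)\ge\rho(2t)/2$.

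*Theorem 5.* Choose $x(0)$ and $l$ with $I_l(x(0))=I_*$. Obtain $x(1)\in\mathcal K$ by moving coordinate $l$ a distance $h\le\gamma\wedge L_\gamma^{-1}$. The Hellinger length of this segment is $\frac12\int\sqrt{I_l}$. Lemma 9 thus gives $d_H^2\le e^3h^2I_*/4\le6h^2I_*$. Take
$$
h^2=\min\{\gamma^2,\ L_\gamma^{-2},\ rM/(12nI_*)\}.
$$

*Theorem 6.* Let $k=\lfloor p/2\rfloor$ and $t\le\gamma\wedge1$. Let $x^0$ have its first $k$ coordinates equal to $t-\gamma$, its next $k$ equal to $\gamma-t$, and any remaining coordinate zero. For $\alpha\in\{0,1\}^k$, set
$$
x(\alpha)=x^0+t\sum_{i\le k}\alpha_i(e_i-\mathbf 1/p)\in\mathcal K .
$$
Since $k\le p/2$, we have $|x(\alpha)-x(\alpha')|^2\ge t^2|\alpha-\alpha'|_1/2$.

The link is invariant under adding multiples of $\mathbf 1$. Along the segment that changes $\alpha_i$, the Fisher information is therefore $f^i(1-f^i)\le e^{3-2\gamma}/k$. So neighbors satisfy $d_H^2\le6t^2e^{-2\gamma}/k$. Take
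$$
t^2=\min\{\gamma^2,\ 1,\ ke^{2\gamma}rM/(12n)\},\qquad h^2=t^2/2 .
$$
This proves all three lower bounds. ∎

**Lemma 10.** *Let $x(\alpha)\in\mathcal K$, $\alpha\in\{0,1\}^k$, satisfy $|x(\alpha)-x(\alpha')|^2\ge h^2|\alpha-\alpha'|_1$. Suppose that $d_H^2(x(\alpha),x(\alpha'))\le rM/(2n)$ whenever $|\alpha-\alpha'|_1=1$. Then $\mathcal R(r)\ge kh^2/256$ for every $\Pi$.*

*Proof.* By symmetry assume $m_1=M$. Divide the columns into $r$ groups, each of size at least $m/(2r)$. A row and a group form a block. There are $rM$ blocks, each containing a fraction at least $1/(2rM)$ of the positions. Any tensor in $\mathcal X$ that is constant on blocks belongs to $\mathcal F(r)$.

At least half of the blocks have probability at most $2/(rM)$. Give each of these its own value $x(\alpha)$, and give the others the value $x(0)$. This defines a hypercube of dimension $k'\ge krM/2$.

For neighboring vertices, the Hellinger affinity of the two laws of the data is at least $(1-1/(2n))^n\ge1/2$. Their overlap $\int dP\wedge dP'$ is then at least $1/8$. By Assouad's lemma [24, Theorem 2.12], any estimator of the vertex has worst-case expected Hamming error at least $k'/2$ times this overlap, hence at least $k'/16$.

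Rounding an estimated tensor to the nearest vertex multiplies its squared error by at most four. Therefore
$$
\mathcal R(r)\ge\frac14\cdot\frac{h^2}{2rM}\cdot\frac{k'}{16}\ge\frac{kh^2}{256}.
$$
∎

### 4.5 Proof of Proposition 4

Let $\bar X$ equal $\gamma-1$ on the first $m/2$ columns and zero on the others. Subscripts 1 and 2 refer to these two blocks, and $u,v$ are the unit singular vectors of $\bar X$. The matrix $W=f'(\bar X)$ equals a constant $w\le\min\{e^{1-\gamma},1/4\}$ on block 1, and equals $1/4$ on block 2.

Let $\mathcal L$ be the normalized negative log-likelihood, and put $G=\sqrt n\,\nabla\mathcal L(\bar X)$. As $n\to\infty$, $G$ converges in law to a matrix with independent $N(0,W_\omega/m^2)$ entries. In the limit, $u^\top Gv$ has variance $w/m^2$, while $\|G_2\|_{\sigma,2}^2$ has mean $1/8$ and variance $1/(16m^2)$. By Chebyshev's inequality and the law of large numbers, for large $n$ the following hold with probability at least $3/4$:
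$$
|u^\top Gv|\le\frac1{32\sqrt m},\qquad\|G_2\|_{\sigma,2}\ge\frac14,\qquad\max_\omega\#\{i:\omega_i=\omega\}\le\frac{1.1\,n}{m^2}.
$$
We work on this event and put $\Delta=\tilde X-\bar X$.

If $\|\Delta\|_{\sigma,2}>n^{-1/4}$, both claims hold for large $n$, because $\mathrm{kl}(\bar x,x)\ge f'(\gamma)\delta^2/2$.

Otherwise the box constraint is inactive for large $n$. With $S=\nabla\mathcal L(\tilde X)-\nabla\mathcal L(\bar X)$, optimality gives
$$
G/\sqrt n+S+\lambda Z=0,
$$
where $Z$ has operator norm at most one and $\langle Z,\tilde X\rangle=\|\tilde X\|_{\sigma,1}$. In particular, $\langle Z,\bar X\rangle\ge\|\bar X\|_{\sigma,1}-2\|\Delta\|_{\sigma,1}$. For large $n$ we thus have
$$
u^\top Zv\ge\frac12,\qquad|S_\omega|\le\frac{2W_\omega|\Delta_\omega|}{m^2},\qquad
\mathrm{KL}(\bar X,\tilde X)\ge\frac1{4m^2}\sum_\omega W_\omega\Delta_\omega^2 .
$$

**Case 1: $\lambda\ge1/(8\sqrt{mn})$.** Then $\|S_1\|_{\sigma,2}\ge|u^\top Sv|\ge1/(32\sqrt{mn})$. Hence $\|\Delta_1\|_{\sigma,2}^2/m^2\ge cm/(w^2n)$ and $\mathrm{KL}(\bar X,\tilde X)\ge cm/(wn)$. The claims follow from $w\le e^{1-\gamma}$.

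**Case 2: $\lambda<1/(8\sqrt{mn})$.** Then $\|S_2\|_{\sigma,2}\ge1/(4\sqrt n)-\lambda\sqrt m\ge1/(8\sqrt n)$. Both losses are then at least $cm^2/n\ge ce^{2\gamma}m/n$. ∎
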